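\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amscd,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\hyp}{\operatorname{hyp}}
\newcommand{\asmb}{\operatorname{asmb}}
\newcommand{\W}{W^{\%}}

\begin{document}

\title{Cut and paste invariance of higher signatures\\
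via quotients of chain complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leichtnam, L\"uck and Kreck proved that the higher signatures of a closed
oriented manifold survive cutting and pasting along a hypersurface whose
covering has a spectral gap in the middle degree. The assembly map is
assumed to be rationally injective, and in odd dimensions there is a
condition on Lagrangians. We give a short proof of this theorem.

We divide the chain complex of each piece by the upper half of the chain
complex of its boundary. The quotient is already a Poincar\'e complex, and
a further quotient is a cobordism to the glued manifold. Both facts come
from one application of the five lemma. The argument works integrally over
every ring with involution. It also gives the glueing formula and the
homotopy invariance of the symmetric signature of a manifold with boundary.
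\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $M$ and $N$ be compact oriented smooth manifolds of dimension
$n\ge 1$, and write $n=2m$ or $n=2m+1$. Two orientation preserving
diffeomorphisms $f,g\colon\partial M\to\partial N$ give closed manifolds
$$Z_f=M\cup_fN^-,\qquad Z_g=M\cup_gN^-.$$
Let $G$ be a discrete group. Suppose that we are given reference maps
$r_f\colon Z_f\to BG$ and $r_g\colon Z_g\to BG$ and homotopies
$r_f|_M\simeq r_g|_M$ and $r_f|_N\simeq r_g|_N$.

Let $\zz G\to R$ be a homomorphism of unital rings with involution. A space
$X$ with a map to $BG$ has a $G$-covering $\overline X$, and we write
$C(X)=R\otimes_{\zz G}C^{\rm sing}_*(\overline X)$. A closed oriented
$n$-manifold $Z$ with reference map $r$ has a symmetric signature
$\sigma(Z,r)$ in the projective symmetric $L$-group $L^n(R)$. We want to
compare $\sigma(Z_f,r_f)$ and $\sigma(Z_g,r_g)$. Call a homomorphism $c$
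\emph{split} if $ctc=c$ for some homomorphism $t$.

\begin{assumption}\label{ass}
The differential $c_m\colon C_m(\partial M)\to C_{m-1}(\partial M)$ is split.
\end{assumption}

By Lemma \ref{lem:split} this holds if $C(\partial M)$ is chain equivalent
to a complex with vanishing $m$-th differential, which is the hypothesis of
\cite[Assumption 0.1]{LLK}.

If $n=2m+1$, the assumption makes $V=H_m(C(\partial M))$ a finitely
generated projective module with a non-singular $(-1)^m$-symmetric form
$\mu$ (see Section \ref{sec:trunc}). A \emph{stable Lagrangian} is a
Lagrangian of $V\oplus\hyp(P)$, where $\hyp(P)=P\oplus P^*$ is the
hyperbolic form on a finitely generated projective module $P$. The two
homotopies identify the coverings over $M$ and over $N$. Hence $f$ and $g$
induce isomorphisms $f_*,g_*\colon C(\partial M)\to C(\partial N)$, and
$\theta=g_*^{-1}f_*$ acts on $V$ by an isometry. Isometries are always
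extended to $\hyp(P)$ by the identity.

\begin{theorem}[Additivity]\label{the:add}
Suppose that Assumption \ref{ass} holds. If $n$ is odd, suppose also that
$\theta$ preserves a stable Lagrangian, which is automatic if $V=0$. Then
$$\sigma(Z_f,r_f)=\sigma(Z_g,r_g)\quad\in L^n(R).$$
\end{theorem}

The proof produces an element $\sigma(M,r,\Lambda)\in L^n(R)$ for every
$(M,r)$ satisfying Assumption \ref{ass}. Here $\Lambda$ is a stable
Lagrangian if $n$ is odd, and $\Lambda=0$ if $n$ is even. This element is
the invariant of \cite{LLK} (Remark \ref{rem:same}). Thus Theorem
\ref{the:add} and the next result together give Theorems 0.3 and 0.5 of
\cite{LLK}. We write $[V,\mu,\Lambda,\Lambda']\in L^{2m+1}(R)$ for the
class of a formation, and read this symbol as zero if $n$ is even.

\begin{theorem}\label{the:prop}
Under Assumption \ref{ass} the following hold.
\begin{enumerate}
\item \emph{Glueing formula.}
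$$\sigma(Z_f,r_f)=\sigma(M,r_f|_M,\Lambda)-\sigma(N,r_f|_N,f_*\Lambda).$$
\item \emph{Homotopy invariance.} Let
$h\colon(M,\partial M)\to(M',\partial M')$ be an orientation preserving
homotopy equivalence of compact oriented $n$-manifolds, with reference maps
$r,r'$ and a homotopy $r'h\simeq r$. Let $V',\mu',\Lambda'$ be the data
for $M'$. Then
$$\sigma(M,r,\Lambda)-\sigma(M',r',\Lambda')=[V',\mu',h_*\Lambda,\Lambda'].$$
\item \emph{Defect of additivity.}
$$\sigma(Z_f,r_f)-\sigma(Z_g,r_g)=[V,\mu,\Lambda,\theta\Lambda].$$
\end{enumerate}
\end{theorem}

The higher signatures of $(Z,r)$ are the numbers
$\sign_u(Z,r)=\langle\mathcal L(Z)\cup r^*u,[Z]\rangle$ for
$u\in H^*(BG;\qq)$. Let $\alpha_m$ and $b_m^{(2)}$ denote the
Novikov--Shubin invariant and the $L^2$-Betti number \cite{LL}. Taking for
$R$ the reduced $C^*$-algebra $C^*_r(G)$, we obtain the main result of
Leichtnam, L\"uck and Kreck \cite[Corollary 0.7]{LLK}.

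\begin{corollary}\label{cor:main}
Suppose that $\alpha_m(\overline{\partial M})=\infty^+$. If $n=2m+1$,
suppose that $b_m^{(2)}(\overline{\partial M})=0$, or more generally that
$\theta$ preserves a stable Lagrangian over $C^*_r(G)$. If the assembly map
$KO_n(BG)\to KO_n(C^*_r(G;\rr))$ is rationally injective, then
$$\sign_u(Z_f,r_f)=\sign_u(Z_g,r_g)\qquad\text{for all }u\in H^*(BG;\qq).$$
\end{corollary}

Some hypothesis on $\partial M$ is needed, as the examples in
\cite[Section 1]{LLK} show.

We close the introduction by comparing our proof with earlier work. The gap
condition is due to Lott \cite{Lo1}. Leichtnam, Lott and Piazza \cite{LLP}
introduced the Lagrangians in this setting. They proved the corollary for
hyperbolic and virtually nilpotent groups by a higher index theorem on
manifolds with boundary. Further analytic treatments are due to Hilsum
\cite{Hi} and, by noncommutative spectral flow, to Leichtnam and Piazza
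\cite{LP1}; see the survey \cite{LP2}.

The closest predecessor is the algebraic proof in \cite{LLK}, which extends
a construction of Weinberger (\cite{We}, \cite[Appendix A]{Lo2}). We take
from it the idea of truncating the boundary complex in the middle. In that
proof one replaces the boundary complex by an equivalent one with a
vanishing differential, transports the symmetric structure, and attaches
the lower half by Ranicki's algebraic glueing. One must then show that the
choices do not matter, and translate a geometric bordism between three
glued manifolds into algebra. In odd dimensions additivity is deduced from
a formula involving formations.

Our proof of Theorem \ref{the:add} has none of these steps. We attach
nothing, and divide $C(M)$ by a canonical subcomplex $U\subset C(\partial M)$.
The symmetric structure of the boundary is then \emph{zero as a chain}, so
no correction terms or higher homotopies have to be constructed. The
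complexes of $Z_f$, of the two pieces and of the cobordism between them are
all quotients of $C(M)\oplus C(N)$, and Lemma \ref{lem:dual} proves duality
for each of them. Also, the spectral hypothesis yields Assumption \ref{ass}
by one formula of functional calculus, where \cite[Section 3]{LLK} passes
through de Rham complexes of Hilbert modules.

The geometric picture behind the argument is known. The quotient $C(M)/U$
plays the role of the intersection chains of $M$ with its boundary coned
off, with a Lagrangian boundary condition as in Cheeger \cite{Ch} and
Banagl \cite{Ba}. Our cobordism is a chain level form of the pinch bordism
by which Siegel \cite{Si} proved Novikov additivity; compare \cite{FH}. No
result on singular spaces is used below.

Sections \ref{sec:quot} and \ref{sec:trunc} prove Theorem \ref{the:add},
and Section \ref{sec:NS} deduces Corollary \ref{cor:main}. For that
deduction we quote, as \cite{LLK} does, the index theorem for closed
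manifolds. Section \ref{sec:form} completes Theorem \ref{the:prop} and is
not needed for the corollary.

\section{Quotients of Poincar\'e pairs}\label{sec:quot}

We begin with the definitions, for which see \cite{R1} and
\cite[\S1]{R4}. A \emph{complex} is a non-negatively graded chain complex
of projective left $R$-modules which is chain equivalent to a finite
complex of finitely generated projective modules. Direct summands of
complexes are complexes \cite[\S3]{R3}. So is the quotient of one complex
by another which is degreewise a direct summand, since it is equivalent to
the mapping cone. A homology isomorphism of complexes is a chain
equivalence. We write $X^*=\hom_R(X,R)$ for the cochain complex, $\delta$
for its differential and $H^j(X)$ for its cohomology.

Let $\W X=\hom_{\zz[\zz/2]}(W,X\otimes_RX)$, where $W$ is the standard free
resolution of $\zz$. This is a functor of $X$ which preserves chain
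equivalences. A $k$-chain $\phi$ of $\W X$ is a sequence of tensors
$\phi_s\in(X\otimes_RX)_{k+s}$ for $s\ge0$, and
$(\partial\phi)_0=\partial\phi_0$. The tensor $\phi_0=\sum a\otimes b$
defines the slant product $X^*\to X$, $\phi_0(x)=\sum\overline{x(a)}\,b$.
It is determined by this map, because $X$ is projective. The Leibniz rule
gives
\begin{equation}\label{eq:stokes}
(\partial\phi)_0(x)=\pm\,\phi_0(\delta x)\pm\partial\bigl(\phi_0(x)\bigr),
\end{equation}
with signs depending only on degrees.

An $n$-dimensional \emph{Poincar\'e complex} is a complex $X$ with an
$n$-cycle $\phi\in\W X$, its \emph{structure}, such that $\phi_0$ induces
isomorphisms $H^j(X)\to H_{n-j}(X)$. Its cobordism class
$\sigma(X)\in L^n(R)$ is additive and changes sign with $\phi$. It is
invariant under chain equivalences which preserve the homology class of
$\phi$. (The upper bounds on dimension required in \cite{R1} follow, up to
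chain equivalence, from duality.) We need only the simplest kind of
nullcobordism.

\begin{lemma}\label{lem:null}
Let $(X,\phi)$ be an $n$-dimensional Poincar\'e complex, and let
$q\colon X\to Y$ be a surjection of complexes which sends $\phi$ to zero in
$\W Y$. If $y\mapsto\phi_0(q^*y)$ induces isomorphisms
$H^j(Y)\to H_{n-j}(\ker q)$, then $\sigma(X)=0$.
\end{lemma}

\begin{proof}
Give $q$ the relative structure $(0,\phi)$. By definition this is a
nullcobordism if its duality map $(0,\phi_0q^*)\colon Y^{n+1-*}\to\cone(q)$
is a homology isomorphism. That map is the given one followed by the
homology isomorphism $\Sigma\ker q\to\cone(q)$.
\end{proof}

An $n$-dimensional \emph{Poincar\'e pair} consists of complexes
$C\subset A$, with $C$ degreewise a direct summand, and an $n$-chain
$\phi\in\W A$, subject to two conditions. First, $\psi=\partial\phi$ lies
in $\W C$ and makes $C$ a Poincar\'e complex of dimension $n-1$. Second,
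$\phi_0$ induces isomorphisms $H^j(A/C)\to H_{n-j}(A)$.

For subcomplexes $S,T\subset C$, we say that $S$ is \emph{dual to} $T$ if
$\psi_0$ maps $(C/S)^*$ into $T$ and induces isomorphisms
$H^j(C/S)\to H_{n-1-j}(T)$.

\begin{lemma}\label{lem:dual}
If $S$ is dual to $T$, then $\phi_0$ induces isomorphisms
$H^j(A/S)\to H_{n-j}(A/T)$.
\end{lemma}

\begin{proof}
For $x\in(A/S)^*$ we have $\psi_0(x|_C)\in T$. By \eqref{eq:stokes},
$\phi_0\colon(A/S)^*\to A/T$ therefore commutes with the differentials up
to sign. The exact sequences
$$0\to(A/C)^*\to(A/S)^*\to(C/S)^*\to0,\qquad 0\to T\to A\to A/T\to0$$
give a ladder with exact rows
$$
\begin{CD}
H^{j-1}(C/S)@>>>H^j(A/C)@>>>H^j(A/S)@>>>H^j(C/S)\\
@V\psi_0V\cong V@V\phi_0V\cong V@V\phi_0VV@V\psi_0V\cong V\\
H_{n-j}(T)@>>>H_{n-j}(A)@>>>H_{n-j}(A/T)@>>>H_{n-1-j}(T)
\end{CD}
$$
which continues in both directions. The middle square commutes. For the
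left square, extend a cocycle $y\in(C/S)^*$ to $x\in(A/S)^*$. By
\eqref{eq:stokes}, $\phi_0(\delta x)$ is homologous in $A$ to
$\pm\psi_0(y)$. For the right square, a cocycle $x\in(A/S)^*$ satisfies
$\partial\phi_0(x)=\pm\psi_0(x|_C)$, again by \eqref{eq:stokes}. So the
ladder commutes up to sign, and the five lemma applies.
\end{proof}

A \emph{boundary condition} is a direct summand $U$ of the chain complex
$C$ such that $U$ is dual to itself and $\psi$ maps to zero in $\W(C/U)$.
The image of $\phi$ in $\W(A/U)$ is then a cycle. By Lemma \ref{lem:dual}
it makes $A/U$ a Poincar\'e complex.

Now let $(A_1,\phi^1)$ and $(A_2,\phi^2)$ be Poincar\'e pairs with the same
boundary $(C,\psi)$. We write $A_1\cup A_2^-$ for the ordinary pushout of
$A_1\supset C\subset A_2$, equipped with the image of $\phi^1-\phi^2$.

\begin{lemma}\label{lem:glue}
The pushout $A_1\cup A_2^-$ is a Poincar\'e complex. For every boundary
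condition $U\subset C$ we have
$$\sigma(A_1\cup A_2^-)=\sigma(A_1/U)-\sigma(A_2/U).$$
\end{lemma}

\begin{proof}
Consider the Poincar\'e pair $A=A_1\oplus A_2$ with structure
$\phi=\phi^1\oplus-\phi^2$. Its boundary is $(C\oplus C,\psi\oplus-\psi)$.
The pushout is $A/D$ for $D=\{(c,-c)\mid c\in C\}$. Put
\begin{align*}
S&=D+(U\oplus U)=\{(c,c')\mid c+c'\in U\},\\
T&=D\cap(U\oplus U)=\{(c,-c)\mid c\in U\}.
\end{align*}
The cochains on $C\oplus C$ which vanish on $D$ are the pairs $(y,y)$ with
$y\in C^*$. Those which vanish on $S$ are the pairs $(y,y)$ with
$y\in(C/U)^*$. The duality map of the boundary is
$$(y,y)\longmapsto(\psi_0(y),-\psi_0(y)).$$
Hence $D$ is dual to itself because $C$ is a Poincar\'e complex, and $S$ is
dual to $T$ because $U$ is dual to itself. In $(C\oplus C)/D=C$ the
boundary structure becomes $\psi-\psi=0$. So $D$ is a boundary condition,
and $A/D$ is a Poincar\'e complex.

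Give $X=A/D\oplus A/(U\oplus U)$ the structure $\phi\oplus-\phi$, and define
$$q\colon X\to A/S,\qquad q(a,b)=a+b.$$
This surjection sends the structure to $\phi-\phi=0$. Its kernel is $A/T$,
embedded by $a\mapsto(a,-a)$. Under this identification the map in Lemma
\ref{lem:null} is $\phi_0\colon(A/S)^*\to A/T$, which is a homology
isomorphism by Lemma \ref{lem:dual}. Thus $\sigma(X)=0$, as claimed.
\end{proof}

\section{Truncation and additivity}\label{sec:trunc}

We next obtain a boundary condition from Assumption \ref{ass}.

\begin{lemma}\label{lem:split}
Let $(C,c)$ and $(E,e)$ be chain equivalent. If $e_m$ is split, for
instance zero, then $c_m$ is split.
\end{lemma}

\begin{proof}
Choose chain maps $u\colon C\to E$ and $v\colon E\to C$ with
$\id=vu+ck+kc$, and let $e_mte_m=e_m$. Then
$c_m=ve_mu+c_mkc_m=c_m(vtu+k)c_m$.
\end{proof}

Let $(C,\psi)$ be a Poincar\'e complex of dimension $n-1$ with $c_m$ split.
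If $c_mtc_m=c_m$, then $tc_m$ and $c_mt$ are idempotent. So $\ker c_m$ and
$\im c_m$ are direct summands.

Suppose for the moment that $n=2m+1$. Then $C$ is chain equivalent to
$C^{2m-*}$, whose $(m+1)$-st differential $\pm c_m^*$ is split. Hence
$c_{m+1}$ is split too, and we can write
\begin{equation}\label{eq:hodge}
C_m=\im c_{m+1}\oplus V\oplus C',\qquad\ker c_m=\im c_{m+1}\oplus V.
\end{equation}
The module $V\cong H_m(C)$, placed in degree $m$, is a direct summand of the
complex $C$. It is therefore finitely generated projective. Moreover
$H^m(C)=V^*$, and the form $\mu\colon V\to V^*$ is the inverse of the
isomorphism induced by $\psi_0$. A \emph{Lagrangian} is a direct summand
$\Lambda\subset V$ which $\mu$ maps onto the annihilator of $\Lambda$.

If $n=2m+1$, put $p=m$ and fix a Lagrangian $\Lambda$. If $n=2m$, put
$p=m-1$ and $\Lambda=0\subset H_p(C)$. In both cases define
$U=U(\Lambda)\subset C$ by
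\begin{equation}\label{eq:U}
U_i=\begin{cases}
C_i&i>p,\\
\{x\in\ker c_p\mid[x]\in\Lambda\}&i=p,\\
0&i<p.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:trunc}
The subcomplex $U$ is a boundary condition, and $\W(C/U)$ vanishes in
degrees $\ge n$.
\end{lemma}

\begin{proof}
The module $U_p$ is $\im c_m$ if $n$ is even, and
$\im c_{m+1}\oplus\Lambda$ if $n$ is odd. So it is a direct summand of
$C_p$. It contains the boundaries and consists of cycles, so $U$ is a
direct summand of the chain complex $C$. The quotient $Q=C/U$ lives in
degrees $\le p$, and $2p<n$. Hence $Q\otimes_RQ$, and with it $\W Q$,
vanishes in degrees $\ge n$.

The cochains of $Q$ in degree $p$ are the cocycles of $C$ whose classes
annihilate $\Lambda$. The subgroups $H^j(Q)\subset H^j(C)$ and
$H_j(U)\subset H_j(C)$ are as follows.
$$
\begin{array}{c|ccc}
&j<p&j=p&j>p\\ \hline
H^j(Q)&H^j(C)&\text{annihilator of }\Lambda&0\\
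H_j(U)&0&\Lambda&H_j(C)
\end{array}
$$
The map $\psi_0$ takes degree $j$ to degree $n-1-j$. If $n$ is even, it
exchanges the ranges $j\le p$ and $j>p$, and $\Lambda=0$. If $n$ is odd, it
exchanges the ranges $j<p$ and $j>p$, and in degree $p$ it takes the
annihilator of $\Lambda$ onto $\Lambda$. In both cases $\psi_0(Q^*)\subset U$,
and the table shows that $U$ is dual to itself.

The image of $\psi_0$ in $Q\otimes_RQ$ has zero slant product, so it is
zero. For $s>0$ the image of $\psi_s$ has degree at least $n$, so it is
zero as well.
\end{proof}

To pass to manifolds we use the symmetric construction
\cite[\S\S1--2]{R2}. This is a chain map $\Delta\colon C_*(X;\zz)\to\W C(X)$,
natural for maps of $G$-coverings, such that $\Delta(z)_0$ is the cap
product with $z$. If $z_M$ is a relative fundamental cycle of $M$, then
$C(\partial M)\subset C(M)$ with the chain $\Delta(z_M)$ is a Poincar\'e
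pair, by Poincar\'e--Lefschetz duality. For a closed manifold this
Poincar\'e complex defines the symmetric signature.

\begin{proof}[Proof of Theorem \ref{the:add}]
Assume first that $n$ is even, or that $\Lambda$ is a Lagrangian of $V$
itself. Put
$$\sigma(M,r,\Lambda)=\sigma\bigl(C(M)/U(\Lambda)\bigr).$$
Two choices of $z_M$ differ by a boundary and an $n$-chain $y$ of
$\partial M$. The chain $\Delta(y)$ dies in the quotient by Lemma
\ref{lem:trunc}. So this class does not depend on $z_M$.

Identify $\partial M$ with $\partial N$ by $f$. After adding to $z_N$ a
chain of $\partial N$, we may assume $\partial z_M=\partial z_N$. Then
$z_M-z_N$ is a fundamental cycle of $Z_f$. The pushout $C(M)\cup C(N)^-$ is
the subcomplex $C(M)+C(N)$ of $C(Z_f)$. Its inclusion is a chain
equivalence by excision, and carries the structure to $\Delta(z_M-z_N)$.
Lemma \ref{lem:glue} gives
\begin{equation}\label{eq:glue}
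\sigma(Z_f,r_f)=\sigma(M,r_f|_M,\Lambda)-\sigma(N,r_f|_N,f_*\Lambda).
\end{equation}
The same formula holds for $g$. The given homotopies identify the coverings
over $M$ and over $N$, and $f_*\Lambda=g_*\Lambda$ if
$\theta\Lambda=\Lambda$. So the two right-hand sides agree.

It remains to allow stable Lagrangians. Any non-singular $(-1)^m$-symmetric
form $(V_0,\mu_0)$, placed in degree $m$, is a $2m$-dimensional Poincar\'e
complex with structure $\mu_0^{-1}$. For a Lagrangian $\Lambda_0$ of it,
let $B(\Lambda_0)$ be the complex $\Lambda_0\hookrightarrow V_0$ in degrees
$m+1$ and $m$. The chain equivalence $B(\Lambda_0)\to V_0/\Lambda_0$ kills
$\mu_0^{-1}$. Hence $\mu_0^{-1}=\partial\chi$ for some
$\chi\in\W B(\Lambda_0)$. This chain is unique up to a boundary, since
$\W(V_0/\Lambda_0)$ vanishes in degree $2m+1$. By \eqref{eq:stokes}, the
map $\chi_0\colon\Lambda_0^*\to V_0/\Lambda_0$ is up to sign the
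isomorphism induced by $\mu_0^{-1}$. So $B(\Lambda_0)$ is a Poincar\'e pair
with boundary $V_0$.

If $\Lambda\subset V\oplus\hyp(P)$, add the pair $B(P)$, whose boundary is
$\hyp(P)$, to both $C(M)$ and $C(N)$. Define $\sigma(M,r,\Lambda)$ as the
class of $(C(M)\oplus B(P))/U(\Lambda)$, and likewise for $N$. The pushout
acquires the summand $B(P)\cup B(P)^-$, whose class is zero by Lemma
\ref{lem:glue} with $U=P$. So \eqref{eq:glue} still holds, and we conclude
as before.
\end{proof}

\begin{example}
Let $G$ be trivial, $R=\rr$ and $n=2m$ with $m$ even. Every differential is
split, and $H_m(C(M)/U)$ is the cokernel of
$H_m(\partial M;\rr)\to H_m(M;\rr)$ with its intersection form. Thus
\eqref{eq:glue} is Novikov's additivity theorem.
\end{example}

\section{Novikov--Shubin invariants and higher signatures}\label{sec:NS}

In this section $R=C^*_r(G)$. Let $F$ be a closed oriented triangulated
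manifold with a map to $BG$. The $m$-th differential $c$ of the cellular
chain complex of $\overline F$ is a matrix over $\zz G$, and so acts on
sums of copies of $\ell^2(G)$. By definition \cite{LL},
$\alpha_m(\overline F)=\infty^+$ means that the spectral density function
of $c$ is constant near zero. Since the von Neumann trace is faithful, this
says that the spectrum of $c^*c$ lies in $\{0\}\cup[\epsilon,\infty)$ for
some $\epsilon>0$.

\begin{lemma}\label{lem:NS}
If $\alpha_m(\overline F)=\infty^+$, then the $m$-th differential of $C(F)$
is split. If in addition $\dim F=2m$ and $b_m^{(2)}(\overline F)=0$, then
$H_m(C(F))=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:split} we may use cellular chains. The function given by
$\gamma(0)=0$ and $\gamma(\lambda)=1/\lambda$ for $\lambda\ge\epsilon$ is
continuous on the spectrum of $c^*c$. So $t=\gamma(c^*c)c^*$ is a matrix
over $R$. The product $tc$ is the orthogonal projection onto
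$(\ker c)^\perp$, whence $ctc=c$.

If $\dim F=2m$, tensor the splitting \eqref{eq:hodge} with $\ell^2(G)$. The
image of $c_{m+1}$ is closed, and the $m$-th $L^2$-homology is
$\ell^2(G)\otimes_RV$. It vanishes if $b_m^{(2)}(\overline F)=0$. As $V$ is
the image of an idempotent matrix over $R$, and $R$ acts faithfully on
$\ell^2(G)$, we get $V=0$.
\end{proof}

Let $\mathcal D(Z,r)\in K_n(BG)\otimes\qq$ be the image of the $K$-homology
class of the signature operator of a closed oriented $n$-manifold $Z$. Let
$\asmb\colon K_n(BG)\otimes\qq\to K_n(C^*_r(G))\otimes\qq$ be the assembly
map. We quote two standard facts, due to Atiyah--Singer and to Mishchenko
and Kasparov; see \cite{Ka}, \cite{HR} and \cite[\S8]{LNS}.
\begin{enumerate}
\item[(i)] The Chern character of $\mathcal D(Z,r)$ is
$r_*(\mathcal L(Z)\cap[Z])$, up to a universal power of $2$ in each degree.
\item[(ii)] There is a homomorphism
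$L^n(C^*_r(G))\to K_n(C^*_r(G))\otimes\qq$ which sends $\sigma(Z,r)$ to
$\asmb\mathcal D(Z,r)$ for all $(Z,r)$.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Lemma \ref{lem:NS} and Theorem \ref{the:add} give
$\sigma(Z_f,r_f)=\sigma(Z_g,r_g)$. By (ii), the class
$x=\mathcal D(Z_f,r_f)-\mathcal D(Z_g,r_g)$ satisfies $\asmb x=0$. By (i),
its Chern character lies in $\bigoplus_kH_{n-4k}(BG;\qq)$, so $x$ is the
complexification of a class $x_\rr\in KO_n(BG)\otimes\qq$. Complexification
commutes with assembly. It is rationally injective, since following it by
realification is multiplication by $2$. So the real assembly map kills
$x_\rr$, and the hypothesis gives $x_\rr=0$. Hence $x=0$, and by (i) all
higher signatures agree.
\end{proof}

\section{Lagrangians and formations}\label{sec:form}

Let $n=2m+1$. Two Lagrangians $\Lambda,\Lambda'$ of $(V,\mu)$ give two
nullcobordisms of $V$. The Poincar\'e complex of the formation is their
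union (see \cite[\S\S2--3]{R1} and \cite[\S\S1.6--1.7]{R5}). We fix the
sign convention by
$$[V,\mu,\Lambda,\Lambda']=\sigma\bigl(B(\Lambda')\cup B(\Lambda)^-\bigr).$$
For every Poincar\'e pair $A'$ with boundary $V$ we have
\begin{equation}\label{eq:cap}
\sigma\bigl(A'\cup B(\Lambda)^-\bigr)=\sigma(A'/\Lambda).
\end{equation}
Indeed, the projection $A'\cup B(\Lambda)^-\to A'/\Lambda$ has the
contractible kernel $\Lambda\xrightarrow{\id}\Lambda$. It kills $\chi$,
because $\W(V/\Lambda)$ vanishes in degree $n$.

In particular $\sigma(B(P')/P')=0$ for every hyperbolic form $\hyp(P')$, by
\eqref{eq:cap} and Lemma \ref{lem:glue}. So $\sigma(M,r,\Lambda)$ is
unchanged when $\Lambda$ is stabilized to $\Lambda\oplus P'$. Any two
stable Lagrangians may therefore be taken to lie in the same form.

\begin{lemma}\label{lem:change}
Let $(A,\phi)$ be a Poincar\'e pair of dimension $2m+1$ with boundary
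$(C,\psi)$, and suppose that $c_m$ is split. For Lagrangians
$\Lambda,\Lambda'$ of $V=H_m(C)$ we have
$$\sigma(A/U(\Lambda))-\sigma(A/U(\Lambda'))=[V,\mu,\Lambda,\Lambda'].$$
\end{lemma}

\begin{proof}
Define $T\subset S\subset C$ by \eqref{eq:U}, with $0$ and $V$ respectively
in place of $\Lambda$. By \eqref{eq:hodge} these are direct summands, and
$S/T=V$. The cochains of $C/S$ in degree $m$ are the coboundaries, which
$\psi_0$ sends to boundaries. The cohomology of $C/S$ is that of $C$ in
degrees $<m$, the homology of $T$ is that of $C$ in degrees $>m$, and both
vanish otherwise. So $S$ is dual to $T$.

The complex $C/T$ lives in degrees $\le m$, so only the component $\psi_0$
of $\psi$ survives in it, in bidegree $(m,m)$. Its slant product sends an
$m$-cocycle of $C$ to the homology class dual to it, so this tensor is
$\mu^{-1}\in V\otimes_RV$. By Lemma \ref{lem:dual}, $A'=A/T$ is thus a
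Poincar\'e pair with boundary $V$. We have $A'/\Lambda=A/U(\Lambda)$, and
likewise for $\Lambda'$.

Apply Lemma \ref{lem:glue} to $A'$ and $B(\Lambda')$ with the boundary
condition $\Lambda$. It gives
$$\sigma\bigl(A'\cup B(\Lambda')^-\bigr)
=\sigma(A'/\Lambda)-\sigma\bigl(B(\Lambda')/\Lambda\bigr).$$
By \eqref{eq:cap}, the left side is $\sigma(A'/\Lambda')$ and the last term
is $[V,\mu,\Lambda,\Lambda']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:prop}]
Here $n$ may have either parity. Assertion (a) is \eqref{eq:glue}.

In (b), the homotopy lifts $h$ to the coverings, and $M'$ satisfies
Assumption \ref{ass} by Lemma \ref{lem:split}. The chain equivalence
$h_*\colon C(M)\to C(M')$, extended by the identity of $B(P)$ if necessary,
restricts to a homology isomorphism $U(\Lambda)\to U(h_*\Lambda)$. It
therefore induces a chain equivalence of the quotients. This preserves the
structures if we take $z_{M'}=h_*z_M$. Hence
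$\sigma(M,r,\Lambda)=\sigma(M',r',h_*\Lambda)$. For odd $n$, apply Lemma
\ref{lem:change} to finish.

For (c), use (a) for $f$ with $\Lambda$ and for $g$ with $\theta\Lambda$.
The terms for $N$ cancel, since $g_*\theta\Lambda=f_*\Lambda$. The
difference of the terms for $M$ is zero for even $n$, and is given by Lemma
\ref{lem:change} for odd $n$.
\end{proof}

\begin{remark}\label{rem:same}
Our invariant agrees with that of \cite[Section 2]{LLK}. Write $C\subset A$
for the pair of $M$, stabilized if necessary. There one constructs a map
$C\to\overline E$ to a complex in degrees $\le p$. In degrees $<p$ it
induces isomorphisms on homology, and in degree $p$ it induces the
projection onto $H_p(C)/\Lambda$. It therefore factors through a chain
equivalence $C/U\to\overline E$. The invariant of \cite{LLK} is the class of
Ranicki's union $A\oplus\Sigma C\oplus\overline E$, with the zero relative
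structure on $\overline E$. Collapsing $\Sigma C$ is a chain equivalence
onto the pushout of $A\leftarrow C\to\overline E$. Every term other than
$\phi$ in the structure of the union \cite[\S3]{R1} involves $\Sigma C$, so
this map takes that structure to the image of $\phi$. Finally, the natural
map from $A/U$ to the pushout is a chain equivalence which preserves the
image of $\phi$.
\end{remark}

\end{document}
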